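# Bounded Motion in Periodic Potentials at All Energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $d\ge3$ dimensions we construct arbitrarily small smooth periodic potentials with the following property. At every energy above the maximum of the potential the bounded classical orbits have positive measure, and the distribution of asymptotic velocities has a whole disk in its support. This answers a question of Asch and Knauf. In two dimensions no such potential exists.

## 1 Introduction

Let $V\in C^\infty(\mathbb R^d,\mathbb R)$ be periodic with respect to a lattice $\mathcal L$. We consider the flow
$$\dot q=p,\qquad \dot p=-\nabla V(q)$$
of $H(p,q)=\frac12p^2+V(q)$, and the asymptotic velocity $\bar v=\lim_{t\to\infty}q(t)/t$. An orbit is called ballistic if $\bar v\neq0$.

Can a crystal hold a particle whose energy far exceeds all of its barriers? Asch and Knauf [AK] proved that quantum motion is always ballistic. Their main classical result, Theorem 3.1 of [AK], contains these statements:

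- For $d=2$ almost every orbit of high energy is ballistic (part 3).
- For $d\ge3$ the exceptions have measure $O(E^{-1/2})$ (part 4).
- Some potentials have a positive measure of bounded orbits at some energies above $\max V$ (part 6).

They asked whether for $d\ge3$ the last phenomenon can occur at arbitrarily large energies. They also suggested that Arnold diffusion might produce non-ballistic sets of positive measure (Remark 3.2.1). We show that this happens, and that one potential can serve for **all** energies.

The paper is arranged as follows.

In Sect. **2** we state the result (Theorem 2.1) and reduce it to the motion in a thin three-dimensional layer.

In Sect. **3** we define the potential in the layer. A particle which cuts the corner of a small box exchanges a fixed amount of energy between its two horizontal degrees of freedom. Along such an orbit the equations of motion separate exactly (Lemma 3.2).

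In Sect. **4** we combine many of these exchanges into periodic orbits with prescribed mean velocity, among them orbits which are closed in $\mathbb R^3$ (Proposition 4.3). Kronecker's theorem supplies the timing at each energy, without any change of the potential.

In Sect. **5** one weak lens makes these orbits elliptic (Lemma 5.2), and KAM theory gives sets of positive measure.

The closest earlier example is that of Kaloshin and Levi [KL]. They exhibit orbits which change direction by a finite amount in a small periodic potential. Generic forms of Arnold diffusion [Ar1] are proved in [Ch, KZ], and for analytic systems in the recent preprint [Gu]. These results concern the existence of drifting orbits, not the measure of bounded ones.

Drifting sets of positive measure were constructed by Marco and Sauzin [MS], and their size was estimated in [LMS]. These authors use Herman's synchronization method. Their examples are near-integrable maps whose perturbation is redesigned as it becomes smaller, whereas here one potential has to work at every energy. We take two ideas from that method. The slow passage over a barrier serves as a clock, and cutoff functions which are locally constant along the orbit decouple the motion.

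Knauf and Schumacher [KS] found bounded orbits of positive measure at all positive energies for certain Poisson potentials. Those potentials are unbounded, and the particle is trapped between mirrors higher than its energy.

## 2 Classical Motion: Bounded Orbits at All Energies

For $E>V_{\max}:=\max V$ let $\hat\lambda_E$ be the normalized Liouville measure on the energy shell $\hat\Sigma_E\subset T^*(\mathbb R^d/\mathcal L)$. By Birkhoff's theorem $\bar v$ exists $\hat\lambda_E$-almost everywhere. We denote its distribution by $\nu_E$. An orbit is *bounded* if its lift to $\mathbb R^d$ is bounded.

**Theorem 2.1** *Let $d\ge3$, and let $\mathcal L$ contain two non-zero orthogonal vectors, spanning the plane $\Pi$. Then every $C^\infty$-neighbourhood of zero contains an $\mathcal L$-periodic potential $V$ with $V_{\max}=0$ such that for every $E>0$:*

1. *The bounded orbits have positive $\hat\lambda_E$-measure. In particular $\nu_E(\{0\})>0$.*
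2. *The support of $\nu_E$ contains the disk $\{v\in\Pi : |v|\le\sqrt{2E}\}$.*

**Example.** The hypothesis holds for $\mathbb Z^d$. For $d=3$ it holds for every lattice which is not triclinic.

**Remarks 2.2**

1. The bound $d\ge3$ is sharp, by part 3 of Theorem 3.1 in [AK]. By part 4 the measure in statement 1 tends to zero as $E\to\infty$. The radius in statement 2 is optimal up to the size of $V$, since $|\bar v|\le\sqrt{2(E-\min V)}$.
2. For planar Coulombic potentials a disk densely filled by asymptotic velocities was found in Theorem 4.3 of [AK]. There the non-zero velocities belong to a null set of orbits. Here the potential is smooth, and every neighbourhood of every point of the disk has positive probability.
3. Our potential and our orbits lie in an arbitrarily thin neighbourhood of $\Pi+\mathcal L$. So any smooth periodic potential which is constant near a translate of $\Pi$ acquires property 1 for all $E>V_{\max}$ after an arbitrarily small perturbation.
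4. We do not treat lattices without an orthogonal pair, nor analytic or generic potentials. We give no quantitative lower bound for the measures.

The theorem follows from a statement about one layer. Put $\Gamma:=a_1\mathbb Z\times a_2\mathbb Z$ with $a_1,a_2>0$, and identify $\mathbb R^2$ with $\mathbb R^2\times\{0\}\subset\mathbb R^3$.

**Proposition 2.3** *Let $J$ be an open interval, $0<E_-<E_+$, $s\in\mathbb N$ and $\eta>0$. There is a $\Gamma$-periodic $W\in C^\infty(\mathbb R^3)$ with*
$$W\le0,\qquad \operatorname{supp}W\subset\mathbb R^2\times J,\qquad \|W\|_{C^s}<\eta$$
*and the following property. For every $E\in[E_-,E_+]$ and every $v\in\mathbb R^2$ with $|v|\le\sqrt{2E}$, these two sets of orbits of energy $E$ have positive Liouville measure:*

1. *the bounded orbits contained in $\mathbb R^2\times J$;*
2. *the orbits contained in $\mathbb R^2\times J$ with $|\bar v-v|<\eta$.*

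**Proof of Theorem 2.1.** Take orthonormal coordinates $q_1,q_2$ along the two orthogonal vectors, and $q_3\in\mathbb R$, $w\in\mathbb R^{d-3}$ on $\Pi^\perp$. The two vectors generate a subgroup of finite index in $\mathcal L\cap\Pi$. Hence $\mathcal L\cap\Pi\subset\Gamma$ for suitable $a_1,a_2$.

The projection of $\mathcal L$ to $\Pi^\perp$ is discrete. So for small $R$ the tube $Z:=\{|q_3|<R,\ |w|<R\}$ is disjoint from its translates by $\mathcal L\setminus\Pi$. It suffices to define $V$ on $Z$, vanishing near $\partial Z$, and to extend it periodically and by zero.

Fix $s\in\mathbb N$, $\varepsilon>0$ and disjoint open intervals $J_n\subset(-R/2,R/2)$, $n\ge2$. Let $W_n$ be given by Proposition 2.3 for $J_n$, the energies $[1/n,n]$, the order $s+n$ and $\eta=2^{-n}\varepsilon$. Then $W:=\sum_nW_n$ is smooth, $\|W\|_{C^s}<\varepsilon$, and $W=W_n$ on $\mathbb R^2\times J_n$. Every $E>0$ lies in $[1/n,n]$ for all large $n$. So $V:=W$ proves the theorem for $d=3$.

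For $d>3$ put
$$V:=\chi_2(w)\Big(W(q_1,q_2,q_3)+\varepsilon\chi_1(q_3)\,(|w|^2-R^2)\Big).$$
The cutoffs $\chi_1,\chi_2\ge0$ are supported in the open balls of radius $R$ and equal one on those of radius $R/2$. Where both equal one, $H$ is the sum of the three-dimensional Hamiltonian, the oscillator $H_w=\frac12p_w^2+\varepsilon|w|^2$ and the constant $-\varepsilon R^2$.

For every small value of $H_w$ the coordinate $w$ stays small, and the case $d=3$ applies at the energy $E+\varepsilon R^2-H_w\ge E$. Integration over $(p_w,w)$ gives both assertions. $\Box$

## 3 Motion in a Layer: The Potential

The rest of the paper proves Proposition 2.3. We may assume that $J$ is symmetric about $0$. The potential will depend on three small constants $\beta,\mu,\kappa$, chosen in this order. Its sign and support are adjusted only at the end. Until then we work with energies in $[E_-,E_1]$, where $E_1:=E_++1$.

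Fix smooth even functions $U_1,U_2,U_3$ and $\chi$ on $\mathbb R$ as follows.

- For $i=1,2$, the function $U_i$ has period $a_i$, vanishes on $[0,a_i/4]$ and has positive derivative on $(a_i/4,a_i/2)$. Near $a_i/2$ it equals $1-\frac12\alpha_i^2(x-a_i/2)^2$, where $\alpha_i>0$ and $\alpha_1/\alpha_2\notin\mathbb Q$.
- $|U_3|\le1$, and there are points $0<z_0<z_1<z_2$ in $J$ with these properties. On $[0,z_0]$ we have $U_3=-1$. Near $z_1$ we have $U_3(z)=-\frac12(z-z_1)^2$. Elsewhere on $[0,z_2)$ we have $U_3<0$, and $U_3(z_2)=0<U_3'(z_2)$.
- $\chi\in C_c^\infty(J,[0,1])$ equals one near $[-z_2,z_2]$.

Put $u_i:=\beta U_i$, where
$$0<\beta<\min(E_-/10,\,1/4),\qquad 6\sqrt\beta<\eta .$$

Consider the one-dimensional motion in $u_i$, $i=1,2$, with energy $e$. For $e>\beta$ we call the level $e$ *passing*, and $\tau_i(e)$ is the time needed to cross one cell. For $0<e<\beta$ we call it *trapped*, and $\tau_i(e)$ is the period of oscillation. For small $h>0$ let $T(h)$ be half the period of the oscillation through $0$ in $u_3$ with energy $h$.

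**Lemma 3.1**

1. *There is $\gamma\in(0,\beta/4)$ such that $\tau_1,\tau_2$ are real analytic on $(\beta-2\gamma,\beta)\cup(\beta,\infty)$. As $e\to\beta$,*
$$\tau_i(e)\sim \frac{k}{\alpha_i\sqrt\beta}\,\big|\log|e-\beta|\big|,$$
*with $k=1$ from above and $k=2$ from below.*
2. *For $e>\beta$ we have $-\tau_i'(e)/\tau_i(e)\ge1/(2e)$ and $e-\beta\le\frac12(a_i/\tau_i(e))^2\le e$.*
3. *The function $T(h)-2\beta^{-1/2}|\log h|$ extends smoothly to $h=0$.*

**Proof.** All these times are integrals of $(2(e-u_i))^{-1/2}$. For a parabolic top of curvature $\lambda^2$, and an energy at distance $\epsilon$ above or below it, the relevant integrals are
$$\int_{-b}^b\frac{dx}{\sqrt{\lambda^2x^2+2\epsilon}}=\frac2\lambda\operatorname{arsinh}\frac{\lambda b}{\sqrt{2\epsilon}},\qquad 2\int_{\sqrt{2\epsilon}/\lambda}^b\frac{dx}{\sqrt{\lambda^2x^2-2\epsilon}}=\frac2\lambda\operatorname{arcosh}\frac{\lambda b}{\sqrt{2\epsilon}}.$$
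Both equal $|\log\epsilon|/\lambda$ plus a function analytic at $\epsilon=0$. The remaining parts of the integrals are analytic in the energy, except for the contribution of the simple turning points near $\pm z_2$, which is smooth. This gives 1 and 3.

Statement 2 follows from $0\le u_i\le\beta$ and $-\tau_i'(e)=\int_0^{a_i}(2(e-u_i))^{-3/2}dx$. $\Box$

We now add the box. Put $c:=\sqrt\beta$ and $C:=\sqrt{2E_1}$. Choose $0<r<\min(z_0,1)$ with $16rC/c<\min(a_1,a_2)$, and set
$$\delta:=\frac{rc}{32C},\qquad \rho:=r-2\delta .$$
Let $f\in C^\infty(\mathbb R,[0,1])$ be even, equal to $1$ on $[0,r-\delta]$ and to $0$ on $[r,\infty)$. Let $g\in C_c^\infty((-r,r),[0,2])$ equal $1$ on $[r/8,7r/8]$ and $\sqrt2$ on $[-7r/8,-r/8]$. For $0<\mu<\gamma/4$ define
$$W_0(q):=\sum_{i=1}^3u_i(q_i)+\mu\,g(q_3)\sum_{\ell\in\Gamma}f(q_1-\ell_1)f(q_2-\ell_2).\tag{1}$$
The intervals $r-\delta\le|q_i-\ell_i|\le r$ are called *ramps*.

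A *passage* is specified by a point $\ell\in\Gamma$, signs $\sigma_1,\sigma_2$, a height $Y_3\in\{-r/2,\ r/4,\ 3r/4\}$, and a choice of one horizontal coordinate as *entrance coordinate* and the other as *exit coordinate*. Its *reference point* $Y$ has
$$Y_i:=\ell_i-\sigma_i\rho\quad\text{(entrance coordinate)},\qquad Y_i:=\ell_i+\sigma_i\rho\quad\text{(exit coordinate)}.$$
Each horizontal coordinate has its *own ramp*, the one at distance $\delta$ from $Y_i$.

We say that functions $q_1(t),q_2(t),q_3(t)$ *follow the passage at the times* $\theta_1,\theta_2,\theta_3$ if:

- $q_i(\theta_i)=Y_i$ and $c\le|\dot q_i|\le C$ for $i=1,2,3$;
- $\operatorname{sign}\dot q_i=\sigma_i$ for $i=1,2$;
- all three move freely, except that on its own ramp $q_i$ obeys $\ddot q_i=-\mu g(Y_3)f'(q_i-\ell_i)$.

These conditions are imposed for $|t-\theta_i|\le3r/c$. The entrance coordinate thus loses the energy $\mu g(Y_3)$ just before $\theta_i$. The exit coordinate gains the same energy just after $\theta_i$.

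**Lemma 3.2** *Suppose that $q_1,q_2,q_3$ follow a passage, and that*
$$|\theta_i-\theta_3|\le\frac{\delta}{2C}\qquad(i=1,2).\tag{2}$$
*Then $q(t)$ solves $\ddot q=-\nabla W_0(q)$ during the whole crossing of the slab $|q_3|\le r$. Whenever it is inside a box $\{|q_1-\ell_1'|,\,|q_2-\ell_2'|,\,|q_3|\le r\}$, $\ell'\in\Gamma$, it satisfies $|q_i-Y_i|<r/8$ for all $i$.*

**Proof.** Let $\ell=0$, and let $q_1$ be the exit coordinate. During the crossing $|t-\theta_i|\le3r/c$, so $|q_i|\le4rC/c<a_i/4$ for $i=1,2$. Therefore only the term $\mu g(q_3)f(q_1)f(q_2)$ of (1) can exert a force.

For $t\ge\theta_3+3\delta/c$ we have $|q_1|>r$, and for $t\le\theta_3-3\delta/c$ we have $|q_2|>r$. At these times the term vanishes near $q(t)$, and neither coordinate is on its own ramp.

At the remaining times $|q_i-Y_i|<4\delta C/c=r/8$. So $g$ is constant near $q_3(t)$, and each horizontal coordinate can meet only its own ramp. Moreover $f\equiv1$ near $q_1(t)$ if $t<\theta_1+\delta/C$, and $f\equiv1$ near $q_2(t)$ if $t>\theta_2-\delta/C$. By (2) at least one of these inequalities holds. Hence
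$$f(q_1)f(q_2)=f(q_1)+f(q_2)-1$$
near $q(t)$, and the true force is the prescribed one. $\Box$

## 4 Motion in a Layer: Periodic Orbits

Our orbits consist of $N$ passages and $N+1$ long flights. During the flights the particle lingers near $q_3=\pm z_1$. We first prescribe the horizontal energies of the flights.

**Definition 4.1** *An **itinerary** of energy $E$ consists of levels $e_i^j$ ($0\le j\le N$) and signs $\sigma_i^j$ ($1\le j\le N$), $i=1,2$, such that:*

1. *$e_1^j+e_2^j=E$, $\ e_i^j>\beta-\gamma$ and $e_i^j\ne\beta$;*
2. *$e_1^j-e_1^{j-1}$ equals $\mu$ (an up step) or $-\sqrt2\mu$ (a down step);*
3. *$\sigma_i^{j+1}=\sigma_i^j$ if $e_i^j$ is passing;*
4. *one up step with signs $(+,+)$ is marked;*
5. *either all four end levels $e_i^0,e_i^N$ are passing (an **open** itinerary), or exactly $e_1^0$ and $e_2^N$ among them are trapped (a **closed** itinerary).*

As $\sqrt2$ is irrational, for each $i$ the levels $e_i^j$ are pairwise distinct. Put $\sigma_i^0:=\sigma_i^1$, $\ k_0=k_N:=\frac12$, and $k_j:=1$ otherwise. Define
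$$B_i:=-\sum_{j=0}^Nk_j\frac{\tau_i'(e_i^j)}{\tau_i(e_i^j)},\qquad (v_{\rm it})_i:=\frac1N\sum_{j:\ e_i^j>\beta}k_j\sigma_i^j\frac{a_i}{\tau_i(e_i^j)}.$$
We call the itinerary *good* if $B_1,B_2>0$ and the $2N+2$ numbers $1/\tau_i(e_i^j)$ are linearly independent over $\mathbb Q$.

**Lemma 4.2** *For every $E\in[E_-,E_1]$ there is a good closed itinerary. For every $v\in\mathbb R^2$ with $|v|\le\sqrt{2E}$ there is also a good open itinerary with $|v_{\rm it}-v|<5\sqrt\beta$.*

**Proof.** **1) The levels.** Any value in $[2\beta,E-2\beta]$ can be reached by $e_1$ up to an error $2\mu$. We can then *dwell* there for any number $M$ of steps, stepping up when below the value and down otherwise. We reverse $\sigma_i$ by lowering $e_i$ until it first drops below $\beta-\mu$, changing the sign, and raising $e_i$ again. Levels equal to $\beta$ are allowed for the moment.

For the closed itinerary we start at $e_1^0=\beta-2\mu$, keep the signs $(+,+)$ and mark the first step. We rise to $E/2$, dwell there for $M$ steps, and rise further until $e_2<\beta-\mu$.

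For the open itinerary write $v=\frac12(p'+p'')$ with $|p'|=|p''|=\sqrt{2E}$. We start at $e_1^0=E/2$ with a marked up step. We adjust the signs to those of $p'$ and dwell for $M$ steps at the point of $[2\beta,E-2\beta]$ nearest to $\frac12(p_1')^2$. Then we do the same for $p''$.

In both cases the number of flights outside the dwelling periods has a bound $N_0$ independent of $M$.

**2) Positivity and velocity.** Replace $(e_1^j,e_2^j)$ by $(e_1^j+\xi,\,e_2^j-\xi)$ with $|\xi|<\mu$. All levels stay above $\beta-4\mu$, and the dwelling levels stay passing. The levels used for sign changes and the trapped end levels stay trapped.

At most $2N_0$ values of $\xi$ put a level at $\beta$. So on some interval of $\xi$ all levels have distance at least $\mu/(4N_0+2)$ from $\beta$. On this interval the trapped levels contribute to $B_i$ an amount bounded independently of $M$. By Lemma 3.1.2 every passing level contributes at least $1/(4E)$. Thus $B_1,B_2>0$ for large $M$.

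While dwelling near $p'$ we have $|e_i^j-\frac12(p_i')^2|\le3\beta$. By Lemma 3.1.2 this gives $\big|a_i/\tau_i(e_i^j)-|p_i'|\big|\le\sqrt{8\beta}$. The same holds for $p''$. Hence
$$|v_{\rm it}-v|\le4\sqrt\beta+O(1/M).$$
We fix a large $M$.

**3) Independence.** We claim that no non-trivial integer relation between the functions
$$\xi\mapsto1/\tau_1(e_1^j+\xi),\qquad \xi\mapsto1/\tau_2(e_2^j-\xi)$$
holds identically on our interval. By analyticity, the numbers are then independent for all but countably many $\xi$.

Suppose there is such a relation, and keep only its terms with non-zero coefficient. If one of them has a trapped level, we may assume by symmetry that it belongs to $\tau_1$. If none has, we may assume that $\tau_2$ occurs.

Now increase $\xi$ up to the first value $\xi_*$ at which one of the arguments reaches $\beta$. In the first case $\xi$ grows by less than $\gamma$. In the second case all arguments remain passing. Either way they stay in the domain of analyticity of Lemma 3.1.1, so the relation persists up to $\xi_*$.

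At $\xi_*$ at most one $\tau_1$-term and at most one $\tau_2$-term are singular, because the levels are distinct. Their sum is
$$\frac{\sqrt\beta\,(\tfrac12m_1\alpha_1+m_2\alpha_2)+o(1)}{|\log(\xi_*-\xi)|}$$
with integers $(m_1,m_2)\ne(0,0)$. The leading coefficient is non-zero, since $\alpha_1/\alpha_2\notin\mathbb Q$. The other terms are analytic at $\xi_*$ and cannot cancel such an expression. $\Box$

Let $Y^*:=(\rho,-\rho,3r/4)$, and let $\mathcal B$ be the closed ball of radius $\delta/2$ about $Y^*$. On the concentric ball of radius $\delta$ the potential $W_0$ equals the constant $\mu-\beta$. There we use the coordinates
$$h_i:=\tfrac12p_i^2,\qquad t_i:=(q_i-Y_i^*)/p_i\qquad(i=1,2,3).$$
They are canonical, since $dh_i\wedge dt_i=dp_i\wedge dq_i$.

**Proposition 4.3** *Consider a good itinerary of energy $E\in[E_-,E_1]$, and let $\Lambda,\epsilon>0$. Then there is an orbit of $W_0$ with energy $E$ and $q(t+\mathcal T)=q(t)+\ell$ for some $\mathcal T>0$, $\ell\in\Gamma$, such that:*

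1. *If the itinerary is closed, then $\ell=0$. If it is open, then $|\ell/\mathcal T-v_{\rm it}|<\epsilon$.*
2. *The orbit stays in the interior of $\{\chi(q_3)=1\}$. It satisfies $q(0)=Y^*$ and $c\le|p_i(0)|\le C$, and it meets $\mathcal B+\Gamma$ only once per period.*
3. *Near its initial point the flow for times $t$ near $\mathcal T$ is given, modulo $\ell$, by*
$$(h_i,t_i)\mapsto\big(h_i,\ t_i+t-\mathcal T_i(h_i)\big)\qquad(i=1,2,3),\tag{3}$$
*with smooth functions $\mathcal T_i$. On the orbit $\mathcal T_i=\mathcal T$, and the numbers $b_i:=-\mathcal T_i'$ satisfy*
$$b_1,b_2>0,\qquad b_3>\Lambda\max(b_1,b_2).$$

**Proof.** **1) Three separate motions.** To step $j$ we assign a passage with signs $\sigma^j$ and reference point $Y^j$, taken modulo $\Gamma$. For an up step the exit coordinate is $q_1$ and the height is $r/4$, or $3r/4$ if the step is marked. For a down step the exit coordinate is $q_2$ and the height is $-r/2$. The energy exchanged is then the one required in Definition 4.1.2.

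For $i=1,2$ and small $\xi_i$ we define a function $q_i(t)$ on an interval $[0,\Theta_i]$:

- During flight $j$ it moves in the potential $u_i$ with energy $e_i^j+\xi_i$, ignoring all ramps.
- Between flights $j-1$ and $j$ it crosses its own ramp of passage $j$, being at $Y_i^j$ at the time $\theta_i^j$. It can arrive there with the sign $\sigma_i^j$ by Definition 4.1.3.
- It starts at $\theta_i^0:=0$, at a turning point if $e_i^0$ is trapped and at $0$ otherwise.
- It ends at $\theta_i^{N+1}:=\Theta_i$, at a turning point if $e_i^N$ is trapped and in $a_i\mathbb Z$ otherwise.

Into flight $j$ we may insert any number $n_i^j$ of additional cells or oscillations. Thus
$$\theta_i^{j+1}-\theta_i^j=n_i^j\,\tau_i(e_i^j+\xi_i)+\Delta_i^j(\xi_i)\qquad(0\le j\le N),\tag{4}$$
where $\Delta_i^j$ is smooth and independent of the $n_i^j$.

The function $q_3(t)$ oscillates in $u_3$ with small energy $h>0$. It starts at a turning point at $\theta_3^0:=0$ and ends at a turning point at $\theta_3^{N+1}:=\Theta_3:=NT(h)$. Let $\theta_3^j$ be the time at which it has height $Y_3^j$ during its $j$-th crossing of $[-r,r]$. Then
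$$\theta_3^{j+1}-\theta_3^j=k_jT(h)+\Delta_3^j(h),\tag{5}$$
with $\Delta_3^j$ smooth at $h=0$. In all passages the three speeds lie in $[c,C]$.

**2) Timing.** The itinerary is good, so by Kronecker's theorem the half-line $T\mapsto(k_jT/\tau_i(e_i^j))_{i,j}$ is dense in $\mathbb R^{2N+2}/\mathbb Z^{2N+2}$. Hence there are a sequence of times $T_*\to\infty$ and corresponding integers $n_i^j$ with
$$n_i^j\tau_i(e_i^j)+\Delta_i^j(0)-k_jT_*-\Delta_3^j(0)\to0 .\tag{6}$$
In particular $n_i^j/T_*\to k_j/\tau_i(e_i^j)$.

We introduce $X\in\mathbb R^3$ by $\xi_i=X_i/T_*$ and $T(h)=T_*+X_3$. By Lemma 3.1.3 this determines $h$, and $h$ is exponentially small in $T_*$. From (4)–(6) we get, locally uniformly in $X$,
$$\theta_i^j-\theta_3^j\ \to\ \sum_{l<j}k_l\Big(\frac{\tau_i'(e_i^l)}{\tau_i(e_i^l)}X_i-X_3\Big).\tag{7}$$
Therefore the continuous maps
$$X\mapsto\big(\Theta_1-\Theta_3,\ \ \Theta_2-\Theta_3,\ \ T_*(\xi_1+\xi_2+h)\big)$$
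converge locally uniformly to the linear map
$$X\mapsto(-B_1X_1-NX_3,\ \ -B_2X_2-NX_3,\ \ X_1+X_2).$$
This map is invertible, because $B_1,B_2>0$. By Brouwer's degree the approximating maps have zeros which tend to $0$.

At these zeros $\Theta_1=\Theta_2=\Theta_3$, and the total energy is exactly $E$. By (7) all differences $\theta_i^j-\theta_3^j$ tend to zero.

**3) Closing the orbit.** We continue each $q_i$ to all times by repeated reflection at the ends of its time interval. The reflection is even at a turning point and odd at a point of $a_i\mathbb Z$. Since $u_i$ and $f$ are even, the continued functions again follow passages. These are the mirror images of the original ones, with entrance and exit interchanged.

For all $\xi_1,\xi_2,h$ we obtain $q_i(t+\mathcal T_i)=q_i(t)+\ell_i$, with $\ell_3=0$:

- In the open case $q_1$ and $q_2$ are odd at both ends. We take $\mathcal T_i=2\Theta_i$, and then $\ell_i=2q_i(\Theta_i)$ for $i=1,2$.
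- In the closed case each of $q_1,q_2$ is even at one end and odd at the other. We take $\mathcal T_i=4\Theta_i$, and then $\ell=0$.

Take the parameters found in step 2, so that the three $\mathcal T_i$ have a common value $\mathcal T$. Shift the three functions in time so that they reach the reference point of the marked passage together at $t=0$. After a translation by $\Gamma$ this point is $Y^*$.

For large $T_*$ condition (2) holds with strict inequality in every passage. Lemma 3.2 then shows that $q=(q_1,q_2,q_3)$ solves Newton's equation for $|q_3|\le r$. For $|q_3|>r$ it does so by construction.

In the open case
$$q_i(\Theta_i)=\sum_{j:\ e_i^j>\beta}\sigma_i^ja_in_i^j+O(1),$$
so $\ell/\mathcal T\to v_{\rm it}$. This proves statement 1.

Since $h\to0$, the orbit stays where $\chi=1$. By Lemma 3.2 only the marked passage and its mirror images can meet $\mathcal B+\Gamma$. In one period their horizontal reference points modulo $\Gamma$ are $\pm(\rho,-\rho)$ in the open case and the four points $(\pm\rho,\pm\rho)$ in the closed case. Each occurs once. This proves statement 2.

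**4) Neighbouring orbits.** Change $\xi_1,\xi_2,h$ and the three time shifts slightly and independently. Condition (2) remains true over one period, so we again obtain solutions. They fill a neighbourhood of the initial point in phase space, since $h_1,h_2,h_3$ differ from $\xi_1,\xi_2,h$ by constants. This gives (3).

By (4), for $i=1,2$ the ratio $b_i/T_*$ tends to $2B_i$ in the open case and to $4B_i$ in the closed case. By Lemma 3.1.3, $b_3$ is positive and exponentially large in $T_*$. So statement 3 holds for large $T_*$. $\Box$

## 5 Motion in a Layer: Stability

By (3) the orbits just found are parabolic. We make them elliptic by Poincaré's device of breaking up a family of periodic orbits with a weak perturbation. We use the following form of the KAM theorem; see [Ar2, Appendix 8], and [Pö, Do] for the differentiable case.

**Theorem 5.1 (KAM)** *Let $P$ be a $C^\infty$ symplectic map defined near $0\in\mathbb R^4$, with $P(0)=0$ and multipliers $e^{\pm i\omega_1},e^{\pm i\omega_2}$. Assume that $m_1\omega_1+m_2\omega_2\notin2\pi\mathbb Z$ for all integers with $0<|m_1|+|m_2|\le4$. Assume also that $\det\mathcal A\ne0$, where*
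$$(I,\varphi)\mapsto(I,\ \varphi+\omega+\mathcal AI)$$
*is the Birkhoff normal form of the 3-jet of $P$. Then every neighbourhood of $0$ contains an invariant set of positive Lebesgue measure.*

We call a periodic orbit *nondegenerate elliptic* if its Poincaré map on the energy shell satisfies these hypotheses.

The lens is the $\Gamma$-periodic function
$$F(q):=\sum_{\ell\in\Gamma}\phi\big(|q-Y^*-\ell|^2\big),\qquad \phi(x):=\begin{cases}-\exp\big(-1/(\delta^2/4-x)\big),&x<\delta^2/4,\\ 0,&\text{otherwise.}\end{cases}$$
It is supported in $\mathcal B+\Gamma$. As $\delta<1$, we have $\phi'>0$ and $\phi''<0$ on $[0,\delta^2/4)$.

**Lemma 5.2** *Consider an orbit as in Proposition 4.3, with $\Lambda$ large enough in terms of $c$ and $C$. For all $E'$ near $E$ and all small $\kappa>0$, the potential $W_0+\kappa F$ has a nondegenerate elliptic orbit of energy $E'$ with the same displacement $\ell$. As $(E',\kappa)\to(E,0)$, this orbit and its period converge to the given ones.*

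**Proof.** **1) The Poincaré map.** Since all $b_i$ are positive, the equations
$$\mathcal T_1(h_1)=\mathcal T_2(h_2)=\mathcal T_3(h_3),\qquad h_1+h_2+h_3+\mu-\beta=E'$$
have a smooth solution $h_i^0(E')$ near $E'=E$. By (3) it gives a periodic orbit of $W_0$ through $Y^*$. Everything below depends smoothly on $E'$.

We label the straight orbit pieces of energy $E'$ near $Y^*$ by
$$y_i:=t_i-t_3,\qquad \zeta_i:=h_i-h_i^0\qquad(i=1,2).$$
These are constant along free motion, and the reduced symplectic form is $\sum_i d\zeta_i\wedge dy_i$.

The orbit meets the lens only once per period. So the Poincaré map is $P=S\circ L_\kappa$, where $L_\kappa$ describes the crossing of $\mathcal B$ and $S$ the rest of the period. By (3),
$$S(y,\zeta)=\big(y+D\zeta+O(|\zeta|^2),\ \zeta\big),\qquad D=\begin{pmatrix}b_1+b_3&b_3\\ b_3&b_2+b_3\end{pmatrix}>0 .$$

A line through the centre of a radial potential is not deflected, so $L_\kappa(0)=0$. Thus $P(0)=0$ for all small $\kappa$. Integrating $\dot h_i=-\kappa p_i\partial_iF$ gives
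$$L_\kappa(y,\zeta)=\big(y+O(\kappa),\ \ \zeta-\kappa\nabla_y\mathcal M(y,\zeta)+O(\kappa^2)\big).$$
Here $\mathcal M$ is the time integral of $\phi(|q-Y^*|^2)$ along the line
$$t\mapsto Y^*+\big(p_1(t+y_1),\ p_2(t+y_2),\ p_3t\big).$$

For $\zeta=0$ let $G(y)$ be the squared distance of this line from $Y^*$. Then $G$ is a positive definite quadratic form. Its eigenvalues have positive upper and lower bounds depending only on $c$ and $C$. We have
$$\mathcal M(y,0)=\psi(G(y)),\qquad \psi(x):=\frac1{|p|}\int_{\mathbb R}\phi(x+u^2)\,du ,$$
so that $\psi'(0)>0$ and $\psi''(0)<0$.

Put $\epsilon:=\sqrt\kappa$ and replace $\zeta$ by $\epsilon\zeta$. The rescaled map $P_\epsilon$ is symplectic and depends smoothly on $\epsilon$, including at $\epsilon=0$. It satisfies
$$P_\epsilon=\mathrm{Id}+\epsilon X_K+O(\epsilon^2),\qquad K(y,\zeta):=\tfrac12\,\zeta\cdot D\zeta+\psi(G(y)),\tag{8}$$
where $X_K$ is the Hamiltonian vector field of $K$.

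**2) The normal form of $K$.** A linear symplectic change of variables gives $G(y)=|y|^2$ and $D=\operatorname{diag}(D_1,D_2)$ with $D_1\le D_2$. The original matrix $D$ has one eigenvalue at most $\max(b_1,b_2)$ and one at least $2b_3$. So for $\Lambda$ large we have $D_2>9D_1$. Now
$$K=\psi(0)+\tfrac12\big(D_1\zeta_1^2+D_2\zeta_2^2\big)+\psi'(0)|y|^2+\tfrac12\psi''(0)|y|^4+O(|y|^6).$$
The frequencies $\Omega_k=\sqrt{2\psi'(0)D_k}$ satisfy $\Omega_2>3\Omega_1$. Thus there is no resonance of order at most four.

There are no cubic terms, so the quartic part of the Birkhoff normal form is the average of $\frac12\psi''(0)|y|^4$ over the angles. With $y_k=\sqrt{2A_kI_k}\cos\varphi_k$ and $A_k:=D_k/\Omega_k$, we find
$$\langle|y|^4\rangle=\tfrac32A_1^2I_1^2+2A_1A_2I_1I_2+\tfrac32A_2^2I_2^2 .$$
The Hessian of this form has determinant $5A_1^2A_2^2\neq0$.

**3) The normal form of $P_\epsilon$.** The 3-jets of symplectic maps fixing $0$ form a finite-dimensional Lie group. Its Lie algebra consists of the polynomial Hamiltonians with terms of degree 2 to 4. Taking the logarithm in (8), we see that the 3-jet of $P_\epsilon$ is that of the time-$\epsilon$ map of such a Hamiltonian $K_\epsilon$. It depends continuously on $(\epsilon,E')$, and $K_0$ is the Taylor polynomial of order four of $K-\psi(0)$.

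Near a positive definite quadratic part without resonances of order at most four, the frequencies and the quartic Birkhoff coefficients are continuous functions of the Hamiltonian. So for $(\epsilon,E')$ near $(0,E)$ the frequencies of $K_\epsilon$ are non-resonant to that order, and its torsion matrix is invertible.

The rotation angles and the matrix $\mathcal A$ of $P_\epsilon$ are $\epsilon$ times these quantities. Hence $P_\epsilon$ satisfies the hypotheses of Theorem 5.1 for small $\epsilon>0$. $\Box$

**Proof of Proposition 2.3.** Consider the compact set of pairs $(E,v)$ with $E\in[E_-,E_1]$ and $|v|\le\sqrt{2E}$. For each pair, Lemma 4.2 and Proposition 4.3 give two periodic orbits of the same potential $W_0$. One has $\ell=0$, and the other has $|\ell/\mathcal T-v|<5\sqrt\beta$.

By Lemma 5.2 there are a neighbourhood of $(E,v)$ and a number $\kappa_0>0$ with the following property. For $(E',v')$ in the neighbourhood and $0<\kappa<\kappa_0$, both orbits continue to nondegenerate elliptic orbits of $W_0+\kappa F$ with energy $E'$. They lie in the interior of $\{\chi=1\}$, and the mean velocity of the second is within $6\sqrt\beta<\eta$ of $v'$. Finitely many of these neighbourhoods cover the compact set. So every sufficiently small $\kappa>0$ works for all pairs at once.

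Theorem 5.1 gives invariant sets of positive measure in arbitrarily small neighbourhoods of the fixed points. The orbits through such a set have positive Liouville measure. At each return they are displaced by $\ell$, and the return time is as close to the period as we wish. For $\ell=0$ they are therefore bounded. For the second orbit their asymptotic velocities, which exist almost everywhere, are within $\eta$ of the prescribed value.

Finally put
$$W:=\chi(q_3)\,\big(W_0+\kappa F-4\beta\big).$$
Since $W_0\le3\beta+2\mu\le4\beta$ and $F\le0$, we have $W\le0$. The support of $W$ lies in $\mathbb R^2\times J$. Where $\chi=1$, the motion in $W$ with energy $E\in[E_-,E_+]$ is the motion in $W_0+\kappa F$ with energy $E+4\beta\in[E_-,E_1]$. Both assertions of the proposition follow.

Moreover
$$\|W\|_{C^s}\le C_1\beta+C_2(\beta)\,(\mu+\kappa),$$
where $C_1$ is independent of $\beta,\mu,\kappa$, and $C_2(\beta)$ is independent of $\mu,\kappa$. Choosing first $\beta$, then $\mu$ and last $\kappa$ small enough, we get $\|W\|_{C^s}<\eta$. $\Box$

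**Remarks 5.3**

1. Nondegenerate elliptic orbits persist under $C^\infty$-small changes of the potential and small changes of the energy. So for $d=3$ and any compact interval of positive energies, statement 1 of Theorem 2.1 holds throughout that interval for a non-empty open set of potentials. This set contains arbitrarily small trigonometric polynomials.
2. The theorem has a geometric reading through the Jacobi metric $(1-V/E)\,dq^2$. The torus $\mathbb R^d/\mathbb Z^d$, $d\ge3$, carries conformally flat metrics, arbitrarily $C^\infty$-close to the flat one, for which a positive measure of geodesics have bounded lifts to $\mathbb R^d$.
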